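\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Tb}{\mathbb{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Symplectic reduction and algebraic entropy\\ of cluster iteration maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The iteration map of a mutation-periodic quiver projects to a symplectic map. We determine, for every mutation loop, how much complexity survives this projection. The entropies of the cluster map and of its $Y$-system are given exactly by the entropy of the symplectic map and by one integer matrix, and the symplectic map has the degree growth of an explicit cluster map. For a class of quivers of arbitrary period, which contains all 1-periodic and all bipartite recurrent quivers, we find the entropy in closed form. This proves entropy conjectures of Fordy--Hone and Galashin--Pylyavskyy. An example disproves a conjecture of Ishibashi--Kano.
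\end{abstract}

\noindent{\it MSC 2020:} 13F60, 53D20, 37J70, 14E05.\\
{\it Keywords:} symplectic reduction, cluster algebras, algebraic entropy, recurrence relations.

\section{Introduction}

A mutation-periodic quiver \cite{FM} defines a recurrence relation, and hence a birational iteration map $\varphi$. Cruz and Sousa-Dias \cite{CS} proved that, whatever the period, $\varphi$ projects to a symplectic map $\hat\varphi$ on a space whose dimension is the rank of the quiver. The case of period 1 is due to Fordy and Hone \cite{FH}, and the underlying geometry goes back to \cite{GSV,FG}. Later work found further reductions \cite{CMS2} and families in which $\hat\varphi$ is periodic \cite{CMS1}. The same quiver defines a third map $\psi$, its $Y$-system, which is a non-autonomous version of $\hat\varphi$ \cite{HI}.

The reduction theorem does not say how the dynamics of these maps compare. The usual measure for such a comparison is the algebraic entropy $h$ \cite{BV}. For period 1, Fordy and Hone made a series of conjectures according to which $h(\varphi)$ is governed by a max-plus recurrence and its two linear branches. The resulting list of recurrences of zero entropy is stated as a theorem in \cite{HLK}, and exact degrees are known for some Gale--Robinson recurrences \cite{Can}. Galashin and Pylyavskyy \cite{GP} gave a necessary condition for a bipartite recurrent quiver to have zero entropy, and conjectured that it is sufficient. The most general result we know is that of Ishibashi and Kano \cite{IK}. They bound $h(\varphi)$ and $h(\psi)$ for sign-stable mutation loops, confirm the Fordy--Hone prediction in some cases, and obtain $h(\varphi)=h(\psi)$ conditionally on a conjecture about characteristic polynomials.

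Our main result, Theorem~\ref{main}, strengthens the reduction theorem and applies to every mutation loop. The map $\varphi$ acts on the fibres of the projection through an integer matrix $A$ and, with $\rho$ the spectral radius,
\begin{align*}
h(\varphi)&=\max\{h(\hat\varphi),\ \log\rho(A)\},\\
h(\psi)&=\max\{h(\hat\varphi),\ \log\rho(A),\ \log\rho(A^{-1})\}.
\end{align*}
Moreover, $\hat\varphi$ has the same degree growth, up to constant factors, as the cluster map of an explicit second loop. All three entropies are therefore growth rates of integer max-plus recursions. The first formula follows quickly from the fibred structure. The other two assertions need control of the cancellations between cluster variables, which is provided by Theorem~\ref{nocancel}.

We then compute. Theorem~\ref{closed} gives $h(\varphi)=h(\psi)$ in closed form for what we call palindromic quivers, of any period. It settles the value of the entropy in period 1 and the zero entropy conjecture of \cite{GP}. Theorem~\ref{periodone} gives $h(\hat\varphi)$ for every 1-periodic quiver. Example~\ref{exthree} is a loop whose three entropies are all different, and it disproves the conjecture of \cite{IK}.

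Section~\ref{s2} fixes the notation, Section~\ref{s3} deals with cancellations, and Section~\ref{s4} contains the main theorem. The closed formulas and the examples are in Section~\ref{s5}.

\section{Mutation loops and cluster iteration maps}\label{s2}

Let $B=[b_{ij}]$ be a skew-symmetric integer $N\times N$ matrix of rank $2r$, with rows $b_1,\dots,b_N$. We assume throughout that no row is zero. (Isolated nodes only contribute a direct factor of finite order.) We write $a^\pm=\max(\pm a,0)$, entrywise for vectors, $u^v=\prod u_i^{v_i}$ and $\Tb^N=(\mathbb C^*)^N$.

The mutation $\mu_k$ changes the sign of row and column $k$, and replaces every other entry by $b_{ij}+b_{ik}^+b_{kj}^+-b_{ik}^-b_{kj}^-$. It acts on cluster variables and on $Y$-variables by
\begin{equation}\label{mut}
u_k'=\frac{u^{b_k^+}+u^{b_k^-}}{u_k},\qquad y_k'=\frac1{y_k},\qquad y_j'=y_j\,y_k^{b_{kj}^-}(1+y_k)^{b_{kj}},
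\end{equation}
and $u_j'=u_j$, where $j\ne k$. Our $B$ is the transpose of the matrix in \cite{FZ}.

\begin{definition}
A \emph{mutation loop} $\gamma$ is a finite sequence of mutations and relabellings that takes $B$ to itself. Its \emph{cluster map} $\varphi$ and its \emph{$Y$-map} $\psi$ are the induced birational maps of $\Tb^N$ in the variables $u$ and $y$.
\end{definition}

The monomial map $\tau(u)=(u^{b_1},\dots,u^{b_N})$ intertwines the two rules in \eqref{mut}, so $\psi\circ\tau=\tau\circ\varphi$. The form $\omega=\sum_{i<j}b_{ij}\,d\log u_i\wedge d\log u_j$ satisfies $\varphi^*\omega=\omega$ \cite{GSV,CS}.

\begin{example}\label{exper}
A quiver is $m$-periodic if $\mu_1,\dots,\mu_m$, followed by the cyclic shift of the labels by $m$, is a loop. We do not require $m$ to be minimal. Then $\varphi(u_1,\dots,u_N)=(u_{m+1},\dots,u_{m+N})$, where
\begin{equation}\label{rec}
u_{n+N}u_n=\prod_{n<j<n+N}u_j^{a_{nj}^+}+\prod_{n<j<n+N}u_j^{a_{nj}^-}.
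\end{equation}
Here $a_{nj}$ is the matrix entry between the nodes of $u_n$ and $u_j$ just before the $n$th mutation, and $a_{n+m,j+m}=a_{nj}$. By \cite{FM}, the 1-periodic quivers correspond to the words $a=(a_1,\dots,a_{N-1})$ with $a_l=a_{N-l}$, through $a_{nj}=a_{j-n}$. For instance, the word $(1,0,-1,-1,0,1,0,-1,-1,0,1)$ gives
\begin{equation}\label{twelve}
u_{n+12}u_n=u_{n+1}u_{n+6}u_{n+11}+u_{n+3}u_{n+4}u_{n+8}u_{n+9}.
\end{equation}
\end{example}

Put $K=\{\kappa\in\Zb^N:B\kappa=0\}$ and $\Lambda=K^\perp\cap\Zb^N$. For $\kappa\in K$, mutation turns the scaling $u_i\mapsto s^{\kappa_i}u_i$ into the scaling with weights
\begin{equation}\label{kappa}
\kappa_k'=-\kappa_k+b_k^+\cdot\kappa=-\kappa_k+b_k^-\cdot\kappa,\qquad \kappa'_j=\kappa_j\quad(j\neq k).
\end{equation}
This identifies $K$ with the kernel of $\mu_k(B)$, and \eqref{mut} gives $y'^{\kappa'}=y^\kappa$. A loop thus defines $A\in GL(K)$ with
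\begin{equation}\label{equiv}
\varphi(s^\kappa u)=s^{A\kappa}\varphi(u),\qquad \psi(y)^{\kappa}=y^{A^{-1}\kappa}.
\end{equation}
If $K=0$ we set $\rho(A^{\pm1})=1$.

The degree of a rational function in lowest terms is the larger of the degrees of its numerator and denominator. The degree of a map is the largest degree of a component. The \emph{algebraic entropy} $h(f)=\lim\frac1n\log\deg f^n$ is invariant under birational conjugation. We write $\asymp$ for equality up to bounded factors. Pulling back by a fixed surjective homomorphism of tori preserves degrees in this sense, because it preserves coprimality and acts on Newton polytopes by an injective linear map.

\section{Degrees of cluster variables and $Y$-variables}\label{s3}

We need to follow $\psi$ along a translate of the image of $\tau$. Given $t\in\Tb^N$, put $Y_j=t_ju^{b_j}$ and deform \eqref{mut} to
\begin{equation}\label{def}
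u_k'=\frac{(1+Y_k)\,u^{b_k^-}}{u_k},\qquad t_k'=t_k^{-1},\qquad t_j'=t_jt_k^{b_{kj}^-}.
\end{equation}
Then the $Y_j$ mutate as $Y$-variables, so that after $n$ turns of the loop they are the components of $\psi^n(t\,\tau(u))$. Up to constant factors, the deformed cluster variables are the cluster variables with principal coefficients evaluated at $t$. In particular they are Laurent polynomials in the initial cluster \cite[\S3]{FZ}.

Two nodes $j\ne k$ of a seed are \emph{linked} if $1+Y_j$ and $1+Y_k$ have a common non-unit factor as Laurent polynomials in the cluster of that seed. The rows of linked nodes are proportional. A \emph{stack} is a maximal set of nodes with the same $Y_j$, listed from top to bottom. The nodes of a stack have equal rows. Mutation at $k$ does not change the way in which the other nodes are grouped into stacks.

\begin{definition}
A sequence of mutations is \emph{ordered} for $t$ if the stacks can be listed so that at every step the mutated node $k$
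\begin{enumerate}
\item[a)] is linked only to nodes with $Y_j=Y_k^{\pm1}$;
\item[b)] is taken from the top of its stack and put on top of the (possibly empty) stack with value $Y_k^{-1}$, the order of all other nodes being kept.
\end{enumerate}
\end{definition}

A sequence in which no mutated node is linked to another node is ordered.

\begin{theorem}\label{nocancel}
If the indefinite repetition of a loop is ordered for $t$, then
$$\deg_u\psi^n(t\,\tau(u))\asymp\deg\varphi^n .$$
\end{theorem}

We prepare the proof with three lemmas. For a Laurent polynomial $X$ and $w\in\mathbb R^N$, let $\deg_wX$ be the maximum of $w\cdot v$ over the exponents $v$ of $X$.

\begin{lemma}\label{trop}
Let $d_j=\deg_wu_j$ be the degrees of the current deformed cluster variables, expanded in the initial ones. Under $\mu_k$,
\begin{equation}\label{maxplus}
d_k'+d_k=\max(b_k^+\cdot d,\ b_k^-\cdot d).
\end{equation}
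In particular, the Newton polytopes of these variables do not depend on $t$.
\end{lemma}

\begin{proof}
Suppose that the entries of $d$ are linearly independent over $\mathbb Q$. Then $b_k\cdot d\neq0$, so the two terms of \eqref{def} have different degrees and \eqref{maxplus} holds. The entries of $d'$ are again independent. By induction the claim holds for a dense set of $w$, and hence for all $w$ by continuity.
\end{proof}

Thus $\deg\varphi^n$ is comparable to the largest absolute value of an entry obtained by running \eqref{maxplus} for $n$ turns from the $2N$ vectors $\pm e_i$.

\begin{lemma}\label{width}
Let $W$ be the largest width of the Newton polytope of a cluster variable $X$ in a coordinate direction. Then $\deg X\le 2N(W+1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{trop} we may take $t=(1,\dots,1)$. Let $-e$ be the least exponent of $u_i$ in $X$. Denominator vectors of non-initial cluster variables are non-negative \cite{CL}, so $e\ge-1$. Suppose that $e>0$. Since $X$ is also a Laurent polynomial in $\mu_i(u)$, the coefficient of $u_i^{-e}$ is divisible by $(u^{b_i^+}+u^{b_i^-})^e$. As $b_i\neq0$, this gives $W\ge e$. All exponents of $X$ therefore lie in $[-W-1,W+1]$.
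\end{proof}

\begin{lemma}\label{val}
Let $\nu$ be the order of vanishing along a prime divisor $Z$ of the initial torus. In every seed of an ordered sequence there is a set $J$, which is empty or a top segment of a stack, such that
$$\nu(u_j)=\nu(1+Y_j)=1\quad(j\in J),\qquad \nu(u_j)=0\quad(j\notin J).$$
\end{lemma}

\begin{proof}
The form $\Omega=\bigwedge_i d\log u_i$ is the same in all seeds up to sign, and has order $0$ along $Z$. A wedge of logarithmic differentials has at most a simple pole along $Z$. Since $d\log(1+Y_k)=\frac{Y_k}{1+Y_k}\,d\log Y_k$, the form $\frac{Y_k}{1+Y_k}\Omega$ is a constant multiple of such a wedge. So is $\frac{Y_j}{1+Y_j}\frac{Y_k}{1+Y_k}\Omega$, if $b_j$ and $b_k$ are not proportional. We deduce two facts, valid in every seed.
\begin{enumerate}
\item[(1)] $\nu(1+Y_k)\le1$.
\item[(2)] If $j\neq k$ and $\nu(1+Y_j)=\nu(1+Y_k)=1$, then $j$ and $k$ are linked. Indeed, the rows are proportional, so both binomials are Laurent polynomials in a single monomial. The restriction of that monomial to $Z$ is a common root.
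\end{enumerate}

Initially $J=\emptyset$. Suppose that the statement holds in a seed, and mutate at $k$.

\emph{Case $J=\emptyset$.} Here $\nu(u_k')=\nu(1+Y_k)\in\{0,1\}$. Take $J'=\emptyset$ or $J'=\{k\}$ accordingly.

\emph{Case $k\in J$.} There are no arrows inside $J$, so $\nu(u_k')=1-1=0$ and the $Y_j$ with $j\in J\setminus\{k\}$ do not change. Take $J'=J\setminus\{k\}$.

\emph{Case $k\notin J\ne\emptyset$, and $b_{kj}=0$ for $j\in J$.} These $Y_j$ do not change, and $\nu(u_k')=\nu(1+Y_k)\in\{0,1\}$. If the value is $0$, then $Y_k\neq Y_j^{\pm1}$ and we keep $J$. If it is $1$, then $Y_k=Y_j^{\pm1}$ by (2) and a). Equality $Y_k=Y_j$ is impossible, because $k$ is on top of its stack and is not in $J$. So $k$ is put on top of $J$, and we take $J'=J\cup\{k\}$.

\emph{Case $k\notin J\neq\emptyset$, and $b_{kj}\neq0$ for $j\in J$.} Exactly one of $u^{b_k^\pm}$ vanishes on $Z$, so $\nu(u_k')=0$. If $\epsilon$ is the sign of $b_{kj}$, then $Y_k^\epsilon$ vanishes on $Z$ and $Y_j'=Y_j(1+Y_k^\epsilon)^{b_{kj}}$. Hence $\nu(1+Y_j')>0$, and it equals $1$ by (1). We keep $J$.
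\end{proof}

\begin{proof}[Proof of Theorem~\ref{nocancel}]
Let $u(n)$ and $Y(n)$ be the deformed variables after $n$ turns. By Lemma~\ref{trop}, $\deg u(n)\asymp\deg\varphi^n$. The $Y_i(n)$ are constant multiples of fixed monomials in $u(n)$, which gives one inequality.

For the other, fix $j$, choose $i$ with $b_{ij}\neq0$, and write $Y_i(n)=P/Q$ in lowest terms. Let $Z$ be a prime divisor of the torus on which $u_j(n)$ vanishes. By Lemma~\ref{val} it vanishes simply and, since the nodes of $J$ have equal columns, $\nu(Y_i(n))=|J|\,b_{ij}\neq0$. Therefore $u_j(n)$ divides $PQ$ in the Laurent ring. Its Newton polytope then has widths at most $2\deg Y_i(n)$, and Lemma~\ref{width} finishes the proof.
\end{proof}

\begin{rem}
Lemma~\ref{val} is a form of singularity confinement. It is suggested by the description of mutations through blow-ups of toric varieties in \cite{GHK}: a stack corresponds to blowing up the same centre repeatedly.
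\end{rem}

\section{Symplectic reduction and algebraic entropy}\label{s4}

We can now state the main result. Its first part is the theorem of \cite{CS} in birational form. That part is essentially known (see \cite{FG}, and \cite{FH} for period 1), and it defines the objects compared in the other two.

\begin{theorem}\label{main}
Let $\gamma$ be any mutation loop of $B$, with cluster map $\varphi$, $Y$-map $\psi$ and matrix $A\in GL(K)$.
\begin{enumerate}
\item[i)] There are monomial coordinates $(z,s)\in\Tb^{2r}\times\Tb^{N-2r}$ in which
$$\varphi(z,s)=\big(\hat\varphi(z),\ g(z)\,s^A\big),$$
where $g$ is rational and $s\mapsto s^A$ is the monomial map given by $A$. The map $\hat\varphi$ is birational and preserves a log symplectic form $\hat\omega$ whose pullback is $\omega$.
\item[ii)] The entropies satisfy
\begin{align*}
h(\varphi)&=\max\{h(\hat\varphi),\ \log\rho(A)\},\\
h(\psi)&=\max\{h(\hat\varphi),\ \log\rho(A),\ \log\rho(A^{-1})\}.
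\end{align*}
\item[iii)] There is an explicit loop $\gamma^\flat$, of a matrix $B^\flat$ of rank $2r$, whose cluster map satisfies
$$\deg\hat\varphi^{\,n}\asymp\deg(\varphi^\flat)^n .$$
If the row of the mutated node is never proportional to another row along $\gamma$, then $\deg\hat\varphi^{\,n}\asymp\deg\varphi^n$.
\end{enumerate}
\end{theorem}

We shall use the simplest case of the product formula of Dinh and Nguyen \cite{DN}, and we include its short proof.

\begin{proposition}\label{skew}
Let $f(z,s)=(f_0(z),f_z(s))$ be a birational map of a product of tori, and let $\delta_n$ be the degree in $s$ of the second component of $f^n$. Then $h(f)=\max\{h(f_0),\lim\frac1n\log\delta_n\}$.
\end{proposition}

\begin{proof}
Pass to homogeneous coordinates on each factor, which changes degrees by bounded factors. Let $g_n$ be the degree of $f_0^n$, and let $(\varepsilon_n,\delta_n)$ be the bidegree of the second component of $f^n$. Then $\deg f^n\asymp g_n+\varepsilon_n+\delta_n$, which gives the lower bound. Composition gives $\delta_{n+l}\le\delta_l\delta_n$ and $\varepsilon_{n+l}\le\delta_l\varepsilon_n+\varepsilon_lg_n$. Iterating with $l$ fixed, we find $h(f)\le\max\{h(f_0),\frac1l\log\delta_l\}$. Now let $l\to\infty$.
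\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
i) Complete a basis of $\Lambda$ to a basis of $\Zb^N$, and let $(z,s)$ be the corresponding monomials. The scalings by $K$ are the translations in $s$. By \eqref{equiv}, both $\varphi$ and $\varphi^{-1}$ have the stated form. The rows of $B$ span $\Lambda\otimes\mathbb Q$, so $\omega$ is the pullback of a nondegenerate form $\hat\omega$ with constant coefficients in the $d\log z_i$. From $\varphi^*\omega=\omega$ we get $\hat\varphi^*\hat\omega=\hat\omega$.

ii) The first formula is Proposition~\ref{skew} with $\delta_n\asymp\|A^n\|$.

For the second, fibre the $y$-torus by the monomials $y^\kappa$, $\kappa\in K$. By \eqref{equiv}, $\psi$ acts on the base by a monomial map of entropy $\log\rho(A^{-1})$. The fibres are the translates of the image of $\tau$. Choose $t$ with algebraically independent coordinates. Since $\psi$ is defined over $\mathbb Q$, the fibre through $t$ is generic, and so $\delta_n\asymp\deg_u\psi^n(t\,\tau(u))$.

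By \eqref{def}, the $t_j$ stay algebraically independent under mutation. A link between $j$ and $k$ would give a relation $t_j^e=\pm t_k^{e'}$ with $e,e'\neq0$, so there are no links. Theorem~\ref{nocancel} gives $\delta_n\asymp\deg\varphi^n$. Hence $h(\psi)=\max\{\log\rho(A^{-1}),h(\varphi)\}$.

iii) The rows of $B$ generate a sublattice of finite index in $\Lambda$. Therefore
\begin{equation}\label{red}
\deg\hat\varphi^{\,n}\asymp\deg(\tau\circ\varphi^n)=\deg(\psi^n\circ\tau).
\end{equation}
The last assertion of iii) is now Theorem~\ref{nocancel} with $t=(1,\dots,1)$. In general we construct $\gamma^\flat$ in two steps, which provide conditions a) and b).

\emph{Step 1: splitting the nodes.} Let $\alpha_i=\gcd\{v_i:v\in\Lambda\}$. This is the divisibility of $e_i$ in the lattice $\Zb^N/K$, which is dual to $\Lambda$, so $\alpha_i\alpha_j$ divides $b_{ij}$. By \eqref{kappa}, mutation transforms $\Lambda$ by $v_k'=-v_k$, $v_j'=v_j+b_{kj}^+v_k$. As $\alpha_j$ divides $b_{kj}$, it divides $\alpha_j'$. By symmetry the $\alpha_j$ are invariant under mutation.

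Let $R_i$ be the set of $\alpha_i$ roots of unity defined by $1+x^{\alpha_i}=\prod_{\zeta\in R_i}(1+\zeta x)$. It is closed under inversion and has product $1$. Replace node $i$ by $\alpha_i^2$ nodes $(i,\zeta,l)$, with $\zeta\in R_i$ and $1\le l\le\alpha_i$. Give $(i,\zeta,l)$ the parameter $t=\zeta$, and let the entry of $B^\flat$ between a copy of $i$ and a copy of $j$ be $b_{ij}/(\alpha_i\alpha_j)$. The $Y$-variable of $(i,\zeta,l)$ has the form $\zeta W_i$, with $W_i$ a monomial.

Mutate all the copies of $k$, which are mutually unconnected. This produces the matrix $(\mu_kB)^\flat$. It inverts the parameters of the copies of $k$ and restores the other parameters. It sends $W_k$ to $W_k^{-1}$, and for $j\neq k$ it gives
$$W_j'=W_j\,W_k^{\alpha_kb_{kj}^-/\alpha_j}\,(1+W_k^{\alpha_k})^{b_{kj}/\alpha_j}.$$
Thus the variables $y_i=W_i^{\alpha_i}$ mutate by \eqref{mut}. After relabelling copies, $\gamma$ lifts to a loop of $B^\flat$ that also restores $t$.

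The initial monomials $(W_i^{\alpha_i})_i$ satisfy exactly the relations $y^\kappa=1$, $\kappa\in K$. So they define a homomorphism onto the image of $\tau$. By \eqref{red}, the $Y$-variables of the lifted loop after $n$ turns have degree $\asymp\deg\hat\varphi^{\,n}$.

The map $e_{(i,\zeta,l)}\mapsto e_i/\alpha_i$ is onto $\Zb^N/K$ and pulls the nondegenerate form induced by $B$ back to $B^\flat$. It sends basis vectors to primitive vectors. Hence $B^\flat$ has rank $2r$ and all its divisibilities are $1$. The same is true after any mutations, so proportional rows are always equal up to sign. Linked nodes then satisfy $Y_j=cY_k^{\pm1}$ for a constant $c$. On a common factor $Y_j=Y_k=-1$, so $c=1$. This is a).

\emph{Step 2: ordering the stacks.} List the initial stacks in any way. Before each mutation of the lifted loop, exchange the label of the node to be mutated with that of the top node of its stack. At the end of the loop, relabel within stacks so as to restore the initial lists. These relabellings change neither the matrix, nor $t$, nor the $Y$-variables. We obtain a loop $\gamma^\flat$ whose repetition is ordered for $t$, and Theorem~\ref{nocancel} gives $\deg(\varphi^\flat)^n\asymp\deg\hat\varphi^{\,n}$.
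\end{proof}

\begin{rem}
On positive real points, a linear change of the coordinates $\log z_i$ puts $\hat\omega$ in Darboux form, and i) becomes \cite[Theorem 2]{CS}. Since $\det A=\pm1$, part ii) implies that $h(\varphi)=0$ if and only if $h(\psi)=0$. By iii) and Lemma~\ref{trop}, $h(\hat\varphi)$ is obtained by running \eqref{maxplus} along $\gamma^\flat$. Tropicalizing $\hat\varphi$ itself is not enough: for Somos-4 the tropicalization is periodic, while the degrees are unbounded.
\end{rem}

\section{Computation of the entropy}\label{s5}

We return to periodic quivers and to the recurrence \eqref{rec}, extending $a_{nj}$ periodically to all $n\in\Zb$. Let $M_\pm$ be the $N\times N$ matrices that advance by $m$ steps the linear recurrences
\begin{equation}\label{lin}
\xi_{n+N}+\xi_n=\sum_{n<j<n+N}a_{nj}^\pm\,\xi_j .
\end{equation}

\begin{definition}
An $m$-periodic quiver is \emph{palindromic} if $a_{nj}=a_{j,n+N}$ whenever $n<j<n+N$. In that case $\Gamma_\pm$ denotes the acyclic quiver on $\{1,\dots,N\}$ with $a_{ij}^\pm$ arrows $i\to j$ for $i<j$.
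\end{definition}

Every 1-periodic quiver is palindromic. So is every bipartite recurrent quiver in the sense of \cite{GP}, that is, a bipartite quiver whose arrows are all reversed by mutation at either colour class. For these one lists one colour class first and takes $m=N$.

For a palindromic quiver, \eqref{lin} is $N$-periodic. Identifying $\Gamma_\pm$ with its adjacency matrix, we find that $N$ steps of \eqref{lin} give the Coxeter matrix $\Phi_\pm=-(I-\Gamma_\pm^T)^{-1}(I-\Gamma_\pm)$. Thus $M_\pm^N=\Phi_\pm^m$.

\begin{theorem}\label{closed}
For a palindromic quiver of any period,
$$h(\varphi)=h(\psi)=\log\max\{\rho(M_+),\rho(M_-)\}=\tfrac mN\log\max\{\rho(\Phi_+),\rho(\Phi_-)\}.$$
\end{theorem}

The case where $\Gamma_-$ has no arrows is the cluster Donaldson--Thomas transformation of an acyclic quiver, treated in \cite{IK2}. Our proof solves the recursion for the degrees of $F$-polynomials, studied in \cite{FuG}. It uses Auslander--Reiten theory, as Keller did for Zamolodchikov periodicity \cite{Ke}.

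On sequences $(\xi_n)_{n\in\Zb}$ that vanish for $n\ll0$, define the invertible operators
$$(L_\pm\xi)_n=\xi_n+\xi_{n-N}-\sum_{n-N<j<n}a_{jn}^\pm\,\xi_j .$$
Since $a_{jn}=a_{n-N,j}$, the condition $(L_\pm\xi)_{n+N}=0$ is \eqref{lin}. Let $\mathbf 1_i$ be the indicator sequence of $i$.

\begin{lemma}\label{comm}
$L_+L_-=L_-L_+$.
\end{lemma}

\begin{proof}
Both operators commute with the shift by $N$. Setting $a_{jn}=0$ unless $0<n-j<N$, we must show that $C_{jn}=\sum_l(a_{jl}^+a_{ln}^--a_{jl}^-a_{ln}^+)$ vanishes. If $n=j+N$, every term is zero because $a_{ln}=a_{jl}$.

Now let $i<j<i+N$. The entry between the nodes of $u_j$ and $u_{i+N}$ is $a_{ij}$ just after step $i$, and $a_{j,i+N}$ just before step $j$. These are equal, so the increments in between add up to zero:
$$\sum_{i<l<j}\big(a_{lj}^-a_{l,i+N}^+-a_{lj}^+a_{l,i+N}^-\big)=0.$$
Substituting $a_{l,i+N}=a_{il}$ gives $C_{ij}=0$. Substituting $a_{lj}=a_{j-N,l}$ gives $C_{j-N,i+N}=0$. All the remaining sums have only zero terms.
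\end{proof}

\begin{lemma}\label{hammock}
For $\epsilon=\pm$ and $i\in\Zb$ there is a sequence $H_i^\epsilon\ge0$, vanishing for $n<i$, with the following property. If the component of $i\bmod N$ in $\Gamma_\epsilon$ is not Dynkin, then $L_\epsilon H_i^\epsilon=\mathbf 1_i$. If it is Dynkin, then $L_\epsilon H_i^\epsilon=\mathbf 1_i+\mathbf 1_{i'}$ for some $i'>i$, and $H_i^\epsilon$ vanishes for $n\ge i'$.
\end{lemma}

\begin{proof}
This is standard \cite[Chapter I]{Ha}. The quiver on $\Zb$ with $a_{jn}^\epsilon$ arrows $j\to n$ is the translation quiver $\Zb\Gamma_\epsilon$. Its vertices therefore label the indecomposable objects $X_n$ in the Auslander--Reiten components that contain the projectives, in the bounded derived category of $\Gamma_\epsilon$. Nonzero maps between these objects follow paths. Put $(H_i^\epsilon)_n=\dim\operatorname{Hom}(X_i,X_n)$.

Apply $\operatorname{Hom}(X_i,-)$ to the Auslander--Reiten triangle ending at $X_n$. This shows that $(L_\epsilon H_i^\epsilon)_n$ is $1$ if $X_n$ is $X_i$ or $X_i[1]$, and is $0$ otherwise. We have $X_i[1]=X_{i'}$ for some $i'$ exactly in the Dynkin case. Then $\operatorname{Hom}(X_i,X_n)$ is dual to $\operatorname{Hom}(X_n,X_{i'-N})$, which vanishes for $n>i'-N$.
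\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
Put $\lambda=\max\rho(M_\pm)\geq1$.

\emph{Lower bound.} Let $d_n=\deg_wu_n$, and let $\xi$ solve \eqref{lin}, with sign $\epsilon$ and initial values $w$. Extend $d-\xi$ by zero to $n\le0$. By \eqref{maxplus}, $L_\epsilon(d-\xi)\ge0$. On the non-Dynkin components of $\Gamma_\epsilon$, the operator $L_\epsilon^{-1}$ has non-negative entries by Lemma~\ref{hammock}, so $d_n\ge\xi_n$ there. Taking $w=e_i$ and $w=-e_i$ gives $\deg u_n\ge|\xi_n|$. On the Dynkin components, $\xi$ is periodic. Hence $\|M_\epsilon^n\|=O(\deg\varphi^n)$, and $h(\varphi)\ge\log\lambda$.

\emph{Upper bound.} Use principal coefficients $y_1,\dots,y_N$ and fix $i$. For $n\ge1$, let $c_n$ be the exponent of $y_i$ in the coefficient of the node mutated at step $n$. Let $f_n$ be the degree in $y_i$ of the $F$-polynomial of $u_{n+N}$. Both sequences are zero for $n\le0$. The tropical form of \eqref{mut}, and the subtraction-free recursion for $F$-polynomials \cite[Proposition 5.1]{FZ}, read
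\begin{equation}\label{cf}
L_-c^+-L_+c^-=\mathbf 1_i,\qquad \min\{L_+f-c^+,\ L_-f-c^-\}=0,
\end{equation}
where the minimum is termwise. These equations determine $c$ and $f$ recursively.

Define $\bar c$ in the same way by $L_+\bar c^{\,+}-L_-\bar c^{\,-}=\mathbf 1_i$. We claim that
\begin{equation}\label{fsol}
f=L_+^{-1}(c^++\bar c^{\,-}).
\end{equation}
Indeed, the sequence on the right satisfies $L_+f-c^+=\bar c^{\,-}$. By Lemma~\ref{comm} it also satisfies
$$L_+(L_-f-c^-)=L_-c^+-L_+c^-+L_-\bar c^{\,-}=\mathbf 1_i+L_-\bar c^{\,-}=L_+\bar c^{\,+},$$
so that $L_-f-c^-=\bar c^{\,+}$. As $\min\{\bar c^{\,-},\bar c^{\,+}\}=0$, the claim follows.

Next, $c=H_i^--H_{i'}^++H_{i''}^--\cdots$, where each term starts at the index supplied by Lemma~\ref{hammock} for the previous one, and the sum stops at a non-Dynkin term. To see this, note that the terms have disjoint supports and that the first equation of \eqref{cf} telescopes. The sequence $\bar c$ has the same description with the superscripts exchanged.

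Let $\theta>\lambda^{1/m}$. Then $(L_\epsilon^{-1}\mathbf 1_j)_n=O(\theta^{n-j})$ uniformly in $j$, and $H_j^\epsilon$ agrees with $L_\epsilon^{-1}\mathbf 1_j$ on its support. So $c_n$ and $\bar c_n$ are $O(\theta^n)$, and \eqref{fsol} gives $f_n=O(n\theta^n)$. By the separation formula \cite[Corollary 6.3]{FZ}, $u_{n+N}$ is a monomial times its $F$-polynomial evaluated at $\tau(u)$. Its Newton polytope thus has widths $O(n\theta^n)$. Lemma~\ref{width} gives $h(\varphi)\le m\log\theta$, and so $h(\varphi)=\log\lambda$.

\emph{The $Y$-map.} By \eqref{kappa}, $A$ is a restriction of $M_+$. The matrix $\Phi_+$ is conjugate, by $I-\Gamma_+$, to its inverse transpose. So $\rho(A^{-1})\le\rho(M_+^{-1})=\rho(M_+)$, and Theorem~\ref{main} gives $h(\psi)=h(\varphi)$.
\end{proof}

\begin{corollary}\label{gp}
A palindromic quiver has zero entropy if and only if every component of $\Gamma_+$ and $\Gamma_-$ is Dynkin or extended Dynkin. In particular, as conjectured in \cite{GP}, a bipartite recurrent quiver with a weakly subadditive labeling has zero entropy.
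\end{corollary}

\begin{proof}
The Coxeter matrix of a connected acyclic quiver has spectral radius $1$ exactly for these types \cite{Ri}. A weakly subadditive labeling is a positive vector $v$ with $(\Gamma_\pm+\Gamma_\pm^T)v\le2v$. Its existence forces every component to be of one of these types.
\end{proof}

In period 1 we can compute all three entropies. For a nonzero palindromic word $a=(a_1,\dots,a_{N-1})$ put
$$P_\pm(x)=1+x^N-\sum_la_l^\pm x^l,$$
and let $\lambda(a)$ be the largest modulus of a root of $P_+P_-$. Let $a^\flat$ be the shortest initial segment of $a$ that is palindromic and gives the same rational function $P_+/P_-$.

\begin{theorem}\label{periodone}
For every 1-periodic quiver,
$$h(\varphi)=h(\psi)=\log\lambda(a),\qquad h(\hat\varphi)=\log\lambda(a^\flat).$$
More precisely, $\hat\varphi$ has the degree growth of the cluster map of $a^\flat$.
\end{theorem}

\begin{proof}
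The characteristic polynomial of $M_\pm$ is $P_\pm$, so the first assertion is Theorem~\ref{closed}.

We next show that $\hat\varphi$ depends only on $P_+/P_-$. By \eqref{kappa}, every $\kappa\in K$ extends to a two-sided solution of both recurrences \eqref{lin}. Conversely, the scaling given by such a solution fixes the ratio $Y_n$ of the two monomials in \eqref{rec}, for every $n$. For $n\le N$ this ratio is $u^{b_n}$ times a function of $Y_1,\dots,Y_{n-1}$. So every $u^{b_n}$ is fixed, and $(\kappa_1,\dots,\kappa_N)\in K$.

It follows that $\Lambda$ has as a basis the shifts of the coefficient vector of the monic polynomial $G=\gcd(P_+,P_-)$. Write $G=\sum g_jx^j$ and $P_\pm/G=\sum q_j^{(\pm)}x^j$. In the coordinates $z_n=\prod u_{n+j}^{g_j}$, the map $\hat\varphi$ is the recurrence
$$\prod_jz_{n+j}^{q_j^{(-)}}=1+\prod_jz_{n+j}^{q_j^{(-)}-q_j^{(+)}},$$
which is the U-system of \cite{HI}. It is determined by $P_+/P_-$, so we may assume that $a=a^\flat$.

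By Theorem~\ref{main} iii), it remains to show that $b_1$ is not proportional to another row $b_j$. Suppose that it is. Then some $\kappa\in K$ has support $\{1,j\}$. Extend it to a solution of both recurrences. We get $a_{j-1}=0$ and $\kappa_{N+1}=-\kappa_1$. Hence one of the windows $[1,N]$, $[2,N+1]$ contains exactly two nonzero terms, and they have opposite signs. After a shift and a change of sign, these terms are $\kappa_0=\xi>0$ and $\kappa_s=-\eta<0$, with $0<s<N$.

For $0<l<N-s$, as long as these are the only nonzero terms strictly between $-l$ and $N-l$, the two recurrences read
$$\kappa_{-l}+\kappa_{N-l}=\xi a_l^\pm-\eta a_{l+s}^\pm .$$
Subtracting them gives $\xi a_l=\eta a_{l+s}$, and then both sides are zero. Sliding the window in both directions, we find that $\kappa_{-l}=\kappa_{N-l}=0$ and $\xi a_l=\eta a_{l+s}$ for all $0<l<N-s$. Since $a$ is palindromic, also $\xi a_{l+s}=\eta a_l$.

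Put $U=\sum_{n\ge0}\kappa_nx^n$. The coefficients of $P_\pm U$ vanish in degrees above $s$, so $P_\pm U=\xi(1-\sum_{l\le s}a_l^\pm x^l)-\eta x^s$. Therefore
$$P_\pm\cdot(\xi-U)=x^s\Big(\eta+\xi x^{N-s}-\eta\sum_{0<l<N-s}a_l^\pm x^l\Big).$$
If $\xi\neq\eta$, all these $a_l$ vanish. Then $P_+=P_-$, which is impossible for $a\ne0$. If $\xi=\eta$, the word $(a_1,\dots,a_{N-s-1})$ is palindromic and has the same ratio $P_+/P_-$. This contradicts $a=a^\flat$.
\end{proof}

\begin{rem}
The formula $h(\varphi)=\log\lambda(a)$ confirms the prediction of \cite[Section 3]{FH}. The denominators alone grow at this rate: for $w=-e_1$, the sequence $\xi_{N+1},\xi_{N+2},\dots$ in the lower bound above lists the coefficients of $1/P_\epsilon$.
\end{rem}

We end with four examples. Nothing is lost by reduction in the first, and everything is lost in the second. The last two show that Theorems~\ref{main} and~\ref{closed} cannot be simplified.

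\begin{example}{\it The 2-periodic quivers with 6 nodes of \cite{CS}.}

In the notation of that paper, the rows of exponents are alternately $(-r,s,-p,s,-t)$ and $(-t,s,-p,s,-r)$, with $r,s,t,p>0$. These quivers are palindromic. The mutated node is joined to every other node, so its row is not proportional to another one. Hence $h(\hat\varphi)=h(\varphi)=h(\psi)=\log\lambda$, where $\lambda$ is the largest modulus of a root of
$$(x^3-sx^2-sx+1)\Big((x^3+1)^2-x(r+px+tx^2)(t+px+rx^2)\Big).$$
For the planar map of \cite[Example 2]{CS}, where $(r,s,t,p)=(2,13,5,7)$, we get $\lambda=7+4\sqrt3$.
\end{example}

\begin{example}{\it A 1-periodic quiver whose reduction loses all the entropy.}

For the recurrence \eqref{twelve} we have $P_+=(1-x+x^2)G$ and $P_-=(1+x^2)G$, with
$$G=1-x^2-x^3+x^5-x^7-x^8+x^{10}.$$
Since $G(1)<0$, there is a real root $1.293\ldots>1$, and $h(\varphi)>0$. But $a^\flat=(1)$, and $\hat\varphi$ is the Lyness recurrence $z_{n+2}z_n=1+z_{n+1}$, which has period 5.
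\end{example}

\begin{example}\label{exthree}{\it A loop with three different entropies.}

Suppose that $b_j=-b_i$, that is, $e_i+e_j\in K$. Then $\mu_i$, $\mu_j$ and the transposition $(ij)$ form a loop. It multiplies both $u_i$ and $u_j$ by $(u^{b_i^+}+u^{b_i^-})/(u_iu_j)$. So its reduced map is the identity, and it acts on $K$ by
\begin{equation}\label{refl}
\kappa\mapsto\kappa+(b_i^+\cdot\kappa-\kappa_i-\kappa_j)(e_i+e_j).
\end{equation}
Such reflections and their conjugates appear in \cite{GS,IIO}. We choose three of them that generate a Weyl group of non-symmetrizable type. Let
$$B=\begin{bmatrix}
0&1&0&-1&-1&1&-1&1\\
-1&0&1&0&1&-1&1&-1\\
0&-1&0&1&-1&1&0&0\\
1&0&-1&0&1&-1&0&0\\
1&-1&1&-1&0&0&1&-1\\
-1&1&-1&1&0&0&-1&1\\
1&-1&0&0&-1&1&0&0\\
-1&1&0&0&1&-1&0&0
\end{bmatrix}.$$
The kernel contains the lattice $V$ of vectors $(\xi_1,\xi_1,\xi_1,\xi_1,\xi_2,\xi_2,\xi_3,\xi_3)$. The pairs $\{5,6\}$ and $\{7,8\}$ give loops $S_2$ and $S_3$. After $\mu_1$ and $\mu_3$, row 2 is $(1,0,-1,0,0,0,0,-1)$, row 4 is its negative, and the first coordinate of the above vector is $\xi_2+\xi_3$. Conjugating the loop of the pair $\{2,4\}$ by these two mutations gives a loop $S_1$ of $B$.

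By \eqref{refl}, each $S_i$ acts trivially on $K/V$, and on $V$ it changes only $\xi_i$:
$$\xi_1\mapsto-\xi_1+\xi_2+\xi_3,\qquad \xi_2\mapsto2\xi_1-\xi_2+\xi_3,\qquad \xi_3\mapsto\xi_1+\xi_2-\xi_3 .$$
Let $\gamma$ be $S_3$ followed by $S_2$ and then $S_1$. Then $\hat\varphi$ is the identity and
$$A|_V=\begin{bmatrix}3&1&-2\\3&0&-1\\1&1&-1\end{bmatrix},\qquad \det(x-A|_V)=x^3-2x^2-3x+1 .$$
The roots are approximately $2.912$, $0.286$ and $-1.199$. By Theorem~\ref{main},
$$h(\hat\varphi)=0,\qquad h(\varphi)\approx\log2.912,\qquad h(\psi)=h(\varphi^{-1})\approx\log3.491 .$$

Now let $E$ be a linear piece of the tropicalization of $\psi$. Its inverse transpose is a product of permutations and of maps \eqref{kappa}, each extended to $\Zb^N$ by one of the two expressions given there. This product restricts to $A$ on $K$ and is symplectic on $\Zb^N/K$. Its characteristic polynomial is therefore not reciprocal, even up to sign. This disproves the conjecture of \cite{IK} that $E$ and its inverse transpose have the same characteristic polynomial up to sign. We do not claim that $\gamma$ is sign-stable.
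\end{example}

\begin{example}{\it A periodic quiver that is not palindromic.}

The Markov quiver, with $b_{12}=b_{23}=b_{31}=2$, is 2-periodic. Its rows of exponents are alternately $(2,-2)$ and $(-2,2)$. Both $M_+$ and $M_-$ have characteristic polynomial $(x-1)(x^2-x+1)$, and so spectral radius $1$. However, \eqref{maxplus} with $w=e_3$ produces $0,0,1,2,4,7,12,\dots$, the Fibonacci numbers minus one. Thus $h(\varphi)>0$, and Theorem~\ref{closed} fails without the palindromic hypothesis.
\end{example}

\begin{rem}
Two questions remain open here. We do not know whether $h(\varphi)\neq h(\psi)$ can occur for a loop of the cyclic form in Example~\ref{exper}. Also, Corollary~\ref{gp} does not prove the finer conjecture of \cite{GP} that the growth is exactly quadratic when $\Gamma_+$ and $\Gamma_-$ are both of extended Dynkin type.
\end{rem}

\end{document}
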